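\documentclass{article}

\usepackage{amsmath,amsthm,amssymb,amsfonts}
\usepackage[utf8]{inputenc}
\usepackage{hyperref}
\allowdisplaybreaks

\newtheorem{theorem}{Theorem}[section]
\newtheorem{introtheorem}{Theorem}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{nota}[theorem]{Notation}
\newtheorem{constr}[theorem]{Construction}
\newtheorem{exa}[theorem]{Example}
\newtheorem{rem}[theorem]{Remark}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cA}{\mathcal{A}}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\GW}{GW}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\coker}{coker}

\begin{document}
\title{The quadratic Euler characteristic of a smooth complete intersection of arbitrary multidegree}
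\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We compute the trace form of a smooth complete intersection in $\PP^n$ from its Jacobian ring, for all multidegrees and without assuming that the degrees are prime to the characteristic. This gives a formula for the quadratic Euler characteristic, and proves a conjecture of Viergever on the Scheja--Storch generator. The method also applies to sufficiently ample complete intersections in any smooth projective variety. We use it to treat intersections of any number of generalized Fermat hypersurfaces of one degree.
\end{abstract}

\section*{Introduction}

A smooth projective variety $X$ over a perfect field $k$ has a quadratic Euler characteristic $\chi(X/k)$ in the Grothendieck--Witt ring $\GW(k)$. Suppose that $\operatorname{char}(k)\neq2$. By a theorem of Levine and Raksit \cite{LR}, this class is hyperbolic if $\dim(X)$ is odd. If $\dim(X)=2s$, it differs by hyperbolic forms from the trace form $(x,y)\mapsto\Tr(x\cup y)$ on $H^s(X,\Omega^s_X)$. To compute $\chi(X/k)$ from equations one needs this form exactly, since rescaling a form usually changes its class.

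For a hypersurface of degree $m$ prime to the characteristic, Levine, Pepin Lehalleur and Srinivas \cite{LPS} solved this problem, building on \cite{CG}. Primitive classes $\omega_A,\omega_B$ come from elements $A,B$ of the Jacobian ring. If $AB$ is $\lambda$ times the determinant of Scheja and Storch \cite{SS}, then $\Tr(\omega_A\cup\omega_B)=-m\lambda$.

Viergever \cite[Theorem 5.9]{V} extended this to the intersection of $r+1$ hypersurfaces of the same degree $m$ in $\PP^n$, using ideas of Terasoma \cite{T} and Konno \cite{K}. She assumes that $2$, $m$ and $m+1$ are invertible, and that the hypersurfaces are smooth and in general position with respect to each other and to the coordinate subspaces. Her Scheja--Storch generator is defined implicitly, through a second quotient ring, and only if $\binom{n+r}{r}$ is invertible. She conjectures that it has a construction like the one of \cite{SS}, free of this last hypothesis \cite[Remark 5.11]{V}. She also asks for an extension to different degrees.

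We prove the conjecture, allow different degrees, and remove all of these hypotheses. Let $k$ be any field. Let $X=V(F_0,\dots,F_r)\subset\PP^n$ be smooth of dimension $d=n-r-1\geq1$, where $F_i$ has degree $m_i\geq2$. Put $F=\sum_iY_iF_i$ and
$$J=k[Y_0,\dots,Y_r,X_0,\dots,X_n]\Big/\Big(F_0,\dots,F_r,\frac{\partial F}{\partial X_0},\dots,\frac{\partial F}{\partial X_n}\Big).$$
Give $Y_i$ bidegree $(1,-m_i)$ and $X_j$ bidegree $(0,1)$. Set $\kappa=\sum_im_i-n-1$ and $\rho=(d,2\kappa)$. Choose homogeneous polynomials $a_{jl}$ and $b_{il}$ with
\begin{equation}\label{ab}
\frac{\partial F_0}{\partial X_j}=\sum_{l=0}^na_{jl}X_l,\qquad F_i=\sum_{l=0}^nb_{il}X_l.
\end{equation}
With $0\leq j,l\leq n$ and $1\leq i\leq r$, form the square matrix $M$ of size $n+r+1$ and the element $e_0\in J^\rho$ given by
\begin{equation}\label{matrix}
M=\begin{pmatrix}(a_{jl})_{j,l}&(\partial F_i/\partial X_j)_{j,i}\\ (-b_{il})_{i,l}&0\end{pmatrix},\qquad e_0=Y_0^d\det(M).
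\end{equation}

\begin{introtheorem}[See Corollary \ref{cup}, Theorems \ref{trace e0} and \ref{trace e}, and Proposition \ref{onedim}]\label{A}
There are natural linear maps $J^{q,\kappa}\to H^q(X,\Omega_X^{d-q})$, $A\mapsto\omega_A$, and $\tr:J^\rho\to k$ with the following properties.
\begin{enumerate}
\item For $A\in J^{q,\kappa}$ and $B\in J^{d-q,\kappa}$ we have $\Tr(\omega_A\cup\omega_B)=\pm\tr(AB)$. The sign depends only on $n,r,q$, and it is $+$ if $2q=d$.
\item For all choices in \eqref{ab} we have $\tr(e_0)=-m_0$.
\item If $X$ is not a quadric, there is an explicit $e\in J^\rho$ with $\tr(e)=1$. Its coefficients are universal polynomials over $\mathbb{Z}$ in the coefficients of the $F_i$.
\item The space $J^\rho$ is one dimensional, unless $X$ is a plane cubic in characteristic $3$ or an odd dimensional intersection of two quadrics in characteristic $2$.
\end{enumerate}
\end{introtheorem}

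Thus, for $d$ even and $m_0$ invertible, the hypersurface formula holds without change in the middle degree:
$$AB=\lambda e_0\quad\Longrightarrow\quad\Tr(\omega_A\cup\omega_B)=-m_0\lambda.$$
Any of the equations can serve as $F_0$. If the characteristic divides all degrees, one uses $e$. Quadrics have to be excluded in (3), see Remark \ref{quadrics}. In Proposition \ref{comparison} we show that $e_0$ is Viergever's generator up to a universal sign whenever the latter is defined. This proves her conjecture.

Both exceptions in (4) have odd dimension, so they do not affect the quadratic Euler characteristic. For a possibly degenerate symmetric bilinear form $Q$, let $[Q]\in\GW(k)$ be the class of its quotient by the radical. Let $H=\langle1\rangle+\langle-1\rangle$.

\begin{introtheorem}[See Corollary \ref{chi Pn}]\label{B}
Let $k$ be perfect of characteristic not $2$, and let $d=2s$. Let $Q_J$ be the form $(A,B)\mapsto\tr(AB)$ on $J^{s,\kappa}$. Then
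$$\chi(X/k)=\begin{cases}C\cdot H+[Q_J]+\langle m_0\cdots m_r\rangle&\text{if }m_0\cdots m_r\neq0\text{ in }k,\\ C\cdot H+[Q_J]&\text{otherwise,}\end{cases}$$
where $C\in\mathbb{Z}$ is such that the rank is $\deg c_d(T_X)$.
\end{introtheorem}

Linear equations can be eliminated. So the two theorems reduce $\chi(X/k)$ to linear algebra in $J$ for every smooth complete intersection of positive dimension in $\PP^n$. The ambient space can also be changed.

\begin{introtheorem}[See Theorems \ref{chi} and \ref{ambient}]\label{C}
Let $P$ be a smooth projective geometrically connected variety, and let $X\subset P$ be a positive dimensional smooth complete intersection of sufficiently ample divisors. Then the degree $\rho$ part of its Jacobian ring is one dimensional, and it is generated by an explicit determinant of trace $1$. Theorem \ref{B} remains true, with the term $\langle m_0\cdots m_r\rangle$ replaced by the class of the form $\Tr_P(x\cup y\cup[X])$ on $H^s(P,\Omega_P^s)$.
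\end{introtheorem}

We do not determine how ample the divisors have to be in Theorem \ref{C}. As an application of Theorem \ref{A}, we give in Theorem \ref{fermat} a closed formula for intersections of any number of generalized Fermat hypersurfaces of one degree. The cases of one and two hypersurfaces were treated in \cite{L} and \cite{V}.

Over $\mathbb{C}$, Villaflor \cite{Vi} has obtained a cup product formula in the toric setting which allows different degrees. The dimensions of the $J^{q,\kappa}$ were found in all characteristics by Adolphson and Sperber \cite{AS}. In contrast to \cite{V}, we work on $X$ itself and not on the hypersurface $F=0$. The resolution that we use for this is familiar from work on the Torelli problem \cite{G,Fl}. Finding an element of residue one by comparing two Koszul complexes is also a classical idea, see \cite{SS} and, for toric varieties, \cite{CCD}. What is new here is the explicit comparison in Section \ref{sec trace}, which involves no denominators. Part (4) of Theorem \ref{A} relies on a theorem of Benoist \cite{B}.

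\subsection*{Structure}
Section \ref{sec qec} recalls the theorem of Levine and Raksit. Section \ref{sec setup} maps the Jacobian ring to Hodge cohomology. Section \ref{sec products} treats products and the dimension of $J^\rho$. The trace is computed in Section \ref{sec trace}, and the formula for $\chi(X/k)$ follows in Section \ref{sec chi}. Section \ref{sec fermat} contains the Fermat example.

\subsection*{Notation}
The field $k$ is arbitrary, except in Sections \ref{sec qec}, \ref{sec chi} and \ref{sec fermat}, where it is perfect of characteristic not $2$. Traces are normalized so that the trace of the class of a zero-cycle is its degree. Numbered references to \cite{V} are to its arXiv version.

\tableofcontents

\section{Quadratic Euler characteristics and trace forms}\label{sec qec}

The class $\chi(X/k)$ is the categorical Euler characteristic of $X$ in the stable motivic homotopy category, see \cite{L}. We only use the following description of it.

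\begin{theorem}[\cite{LR}, Corollary 8.7]\label{GB}
Let $X$ be smooth and projective of dimension $d$ over $k$. Then $\chi(X/k)$ has rank $\deg c_d(T_X)$. If $d$ is odd, it lies in $\mathbb{Z}\cdot H$. If $d=2s$, it is congruent modulo $\mathbb{Z}\cdot H$ to the form $\Tr(x\cup y)$ on $H^s(X,\Omega^s_X)$.
\end{theorem}

If the characteristic divides the degree of $X$, primitive cohomology need not be an orthogonal summand. The next lemma takes care of this.

\begin{lem}\label{linalg}
Let $W$ be a nondegenerate symmetric bilinear space and $U\subset W$ any subspace. Then $[W]=[U]+[U^\perp]+\dim(U\cap U^\perp)\cdot H$.
\end{lem}
\begin{proof}
The space $I=U\cap U^\perp$ is the radical of both $U$ and $U^\perp$. It is totally isotropic, so $[W]=[I^\perp/I]+\dim(I)\cdot H$. Since $I^\perp=U+U^\perp$, the space $I^\perp/I$ is the orthogonal sum of $U/I$ and $U^\perp/I$.
\end{proof}

\section{Setup and the map to primitive cohomology}\label{sec setup}

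\begin{nota}\label{setup}
Let $P$ be a smooth projective geometrically connected variety of dimension $n$. Let $L_0,\dots,L_r$ be ample line bundles with sections $F_0,\dots,F_r$, and put $c=r+1$. Assume that the zero scheme $i:X\to P$ is smooth of dimension $d=n-c\geq1$. It is then geometrically connected. We write
$$\cT=T_P|_X,\qquad N=\bigoplus_iL_i|_X,\qquad \omega_X=\omega_P\otimes\det N.$$
We label the summand $L_i$ of $N$ by a variable $Y_i$, so that sections of $\Sym^qN$ are forms of degree $q$ in the $Y_i$.
\end{nota}

\begin{constr}\label{resolution}
The surjection $\cT\to N$ with kernel $T_X$ gives Koszul complexes
$$\cR_q=\big(\Lambda^q\cT\to\Lambda^{q-1}\cT\otimes N\to\dots\to\Sym^qN\big),$$
placed in degrees $0,\dots,q$. Locally $\cT=T_X\oplus N$, and the Koszul complex $\Lambda N\otimes\Sym N$ is exact in positive weights in every characteristic. Hence $\cR_q$ is a resolution of $\Lambda^qT_X$. For a line bundle $L$ on $X$ put
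$$\bar J^q(L)=\coker\big(H^0(X,\cT\otimes\Sym^{q-1}N\otimes L)\to H^0(X,\Sym^qN\otimes L)\big).$$
These spaces are multiplied as in $\Sym N$, and they form the \emph{Jacobian ring} of $X\subset P$. The inclusion of the last term of $\cR_q$ induces
$$\delta_q:\bar J^q(L)\to H^q(X,\Lambda^qT_X\otimes L).$$
For $L=\omega_X$, contraction identifies the target with $H^q(X,\Omega_X^{d-q})$, and we write $\omega_A=\delta_q(A)$. We also put $\bar J^\rho=\bar J^d(\omega_X^2)$ and
$$\tr_0=\Tr\circ\,\delta_d:\bar J^\rho\to H^d(X,\omega_X)\to k.$$
\end{constr}

\begin{exa}\label{Pn}
Let $P=\PP^n$, $L_i=\OO(m_i)$ and $R=k[X_0,\dots,X_n]/(F_0,\dots,F_r)$. The form $\Omega=\sum_j(-1)^jX_j\,dX_0\cdots\widehat{dX_j}\cdots dX_n$ identifies $\omega_X$ with $\OO_X(\kappa)$. We have $H^0(X,\OO(b))=R_b$, and $H^j(X,\OO(b))=0$ for $0<j<d$. By the Euler sequence there is a surjection $J^{q,b}\to\bar J^q(\OO(b))$, which is bijective if $d\geq2$. Through it we define $\omega_A$ for $A\in J^{q,\kappa}$, and $\tr_0$ on $J^\rho$.
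\end{exa}

We consider the following condition:
\begin{equation}\label{bott}
H^a(P,\Omega_P^j\otimes L)=0\text{ for }a>0,\ j\geq0\text{ and every nonempty product $L$ of the }L_i.
\end{equation}
Here factors may be repeated. The condition holds for $\PP^n$ by Bott's theorem, and more generally for all smooth projective toric varieties \cite{M}.

\begin{prop}\label{image}
Assume \eqref{bott}, and let $1\leq q\leq d$. The image of $\bar J^q(\omega_X)$ in $H^q(X,\Omega_X^{d-q})$ is the orthogonal complement of $i^*H^{d-q}(P,\Omega_P^q)$. The map is injective if $q=1$ or if $H^{d-q+1}(P,\Omega_P^q)=0$.
\end{prop}
\begin{proof}
For $j\geq1$, the Koszul complex of the $F_i$ gives a left resolution of $\cR_q^j\otimes\omega_X$ by sums of sheaves $\Omega_P^{n-q+j}\otimes L$ as in \eqref{bott}. So these terms have no higher cohomology. Separating off the term $\cR_q^0$, we obtain an exact sequence
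$$\bar J^q(\omega_X)\to H^q(X,\Lambda^qT_X\otimes\omega_X)\to H^q(X,\Lambda^q\cT\otimes\omega_X).$$
The first map is injective for $q=1$. For $q\geq2$ its kernel is a quotient of $H^{q-1}(X,\Lambda^q\cT\otimes\omega_X)$, which is dual to $H^{d-q+1}(X,\Omega_P^q|_X)$. The second map is Serre dual to $H^{d-q}(X,\Omega_P^q|_X)\to H^{d-q}(X,\Omega_X^q)$.

By \eqref{bott} and duality, the sheaves $\Omega_P^q\otimes L^{-1}$ have cohomology only in degree $n$. The Koszul complex of the $F_i$ now shows that $H^a(P,\Omega_P^q)\to H^a(X,\Omega_P^q|_X)$ is bijective for $a<d$. Both claims follow.
\end{proof}

For $P=\PP^n$ and $d=2s$, this identifies $J^{s,\kappa}$ with the primitive cohomology, that is, with the orthogonal complement of $c_1(\OO(1))^s$.

\section{Products and the dimension of $J^\rho$}\label{sec products}

\begin{lem}\label{products}
For $A\in\bar J^q(\omega_X)$ and $B\in\bar J^{d-q}(\omega_X)$ we have $\Tr(\omega_A\cup\omega_B)=\pm\tr_0(AB)$, with a sign that depends only on $d$ and $q$.
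\end{lem}
\begin{proof}
Place $\cT$ in degree $-1$ and $N$ in degree $0$. Then $\Lambda\cT\otimes\Sym N=\bigoplus_q\cR_q[q]$ is a sheaf of differential graded algebras. It contains $\Sym N$ and $\Lambda T_X$ as subalgebras with zero differential, and the second inclusion is a quasi-isomorphism. Taking hypercohomology gives $\delta_d(AB)=\pm\delta_q(A)\cup\delta_{d-q}(B)$, for the cup product induced by the product of $\Lambda T_X$.

For local sections $v$ of $\Lambda^qT_X$, $w$ of $\Lambda^{d-q}T_X$ and $\nu$ of $\omega_X$, we have
$$(v\lrcorner\,\nu)\wedge(w\lrcorner\,\nu)=\pm\big((v\wedge w)\lrcorner\,\nu\big)\,\nu.$$
So this product agrees up to sign with the cup product on Hodge cohomology.
\end{proof}

For the rest of this section, $P=\PP^n$ and all $m_i\geq2$.

\begin{theorem}[\cite{B}, Th\'eor\`eme 1.6]\label{benoist}
The stabilizer of $X$ in $\mathrm{PGL}_{n+1}$ is a finite \'etale group scheme, unless $X$ is a quadric, a plane cubic in characteristic $3$, or an odd dimensional intersection of two quadrics in characteristic $2$.
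\end{theorem}

\begin{prop}\label{onedim}
If $X$ is a quadric, then $J^\rho$ has the basis $Y_0^d$. Otherwise $J^\rho$ is dual to the Lie algebra of the stabilizer of $X$ in $\mathrm{GL}_{n+1}$. In particular, part (4) of Theorem \ref{A} holds.
\end{prop}
\begin{proof}
We have $d+\kappa=\sum_i(m_i-1)-1$. For a quadric this is zero, so the only monomial of bidegree $\rho$ is $Y_0^d$. It does not lie in the Jacobian ideal.

Otherwise $d+\kappa>0$. Let $E$ be the kernel of the surjection $\OO_X(1)^{n+1}\to N$ given by the Jacobian matrix. It has rank $d+1$ and determinant $\OO(-\kappa)$. As in Construction \ref{resolution}, the sheaf $\Lambda^dE(2\kappa)\cong E^\vee\otimes\omega_X$ has a resolution with terms
$$\Lambda^{d-j}\big(\OO_X(1)^{n+1}\big)\otimes\Sym^jN\otimes\OO(2\kappa),\qquad0\leq j\leq d.$$
These are sums of sheaves $\OO_X(b)$ with $b\geq d+2\kappa>\kappa$, so they have no higher cohomology. The last cokernel of the complex of global sections is $J^\rho$. Hence
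$$J^\rho\cong H^d(X,E^\vee\otimes\omega_X)\cong H^0(X,E)^\vee.$$
Finally, $H^0(X,E)$ consists of the linear vector fields that preserve the ideal of $X$. Outside the cases listed in Theorem \ref{benoist}, these are the multiples of the Euler field.
\end{proof}

\section{Elements of known trace}\label{sec trace}

\subsection{A criterion}

\begin{nota}\label{z}
Fix an ample line bundle $Z$ on $P$ and sections $z_0,\dots,z_n$ of $Z$ without common zeros. Fix $\sigma\in H^0(P,\omega_P\otimes Z^{n+1})$ such that the \v{C}ech class of $\sigma/(z_0\cdots z_n)$ has the same trace as the class of $\Omega/(X_0\cdots X_n)$ on $\PP^n$, which is $\pm1$. On $\PP^n$ we take $z_l=X_l$ and $\sigma=\Omega$.

Such data exist on every $P$. Noether normalization provides the $z_l$. As the opens $z_l\neq0$ are affine, every class in $H^n(P,\omega_P)$ has the form $\sigma/(z_0\cdots z_n)^b$ for some $b$, and we replace $z_l$ by $z_l^b$.

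Let $\cK_j=\Lambda^j(\bigoplus_lZ^{-1}\eta_l)$ be the Koszul complex, whose differential $\iota$ is the odd derivation with $\iota\eta_l=z_l$. Put $\eta=\eta_0\cdots\eta_n$. We regard $\sigma$ as the map $\cK_{n+1}\to\omega_P$ given by $g\eta\mapsto g\sigma$.
\end{nota}

In the next lemma, $W\subset P$ is any smooth complete intersection of dimension $w\geq1$, cut out by sections $G_1,\dots,G_{n-w}$ of line bundles. We suppose that $G_i=\sum_lb_{il}z_l$ for global sections $b_{il}$. Put $\beta_i=\sum_lb_{il}\eta_l$ and $\beta=\prod_i\beta_i$. On $W$, the product $\beta$ is a cycle in $\det N_W\otimes\cK_{n-w}$.

\begin{lem}\label{zigzag}
Let $0\to\det N_W\xrightarrow{u}\cC^0\to\dots\to\cC^w\to0$ be an exact sequence of $\OO_W$-modules. Let $\Xi=\sum_{q=0}^w\Xi_q$ with $\Xi_q\in H^0(W,\cC^q\otimes\cK_{n-w+q+1})$. Suppose that the total differential of $\Xi$ is $u(\lambda\beta+\iota\tilde\beta)$, with $\lambda\in k$ and $\tilde\beta$ a global section of $\det N_W\otimes\cK_{n-w+1}$. Then the image of $\sigma\Xi_w$ under
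$$H^0(W,\cC^w\otimes\omega_P)\to H^w(W,\omega_W)$$
has trace $\pm\lambda$. The sign depends only on $n$ and $w$.
\end{lem}
\begin{proof}
Let $\bar\cK$ be the subcomplex $\cK_n\to\dots\to\cK_0$, in degrees $-n,\dots,0$. The complex $\cK$ is locally split exact. So $\iota:\cK_{n+1}[n]\to\bar\cK$ is a quasi-isomorphism, and it remains one after tensoring with any bounded complex $\mathcal{D}$. Inverting it and applying $\sigma$, we attach to each global cocycle $x$ of degree $-j$ in $\mathcal{D}\otimes\bar\cK$ a class
$$[x]\in\mathbb{H}^{n-j}(P,\mathcal{D}\otimes\omega_P).$$
This is natural in $\mathcal{D}$, and coboundaries of global sections have class zero. For $\mathcal{D}=\OO_P$, the local contractions $\eta_l/z_l$ of $\cK$ show that $[1]$ is, up to sign, the \v{C}ech class of $\sigma/(z_0\cdots z_n)$. So $\Tr[1]=\pm1$.

Next let $\mathcal{D}$ be the Koszul cochain complex of the $G_i$. It has odd generators $\xi_i$ of degree $1$, and its differential is multiplication by $\sum_iG_i\xi_i$. Since $\iota\beta_i=G_i$, the element $\prod_i(1+\xi_i\beta_i)$ is a cocycle of $\mathcal{D}\otimes\bar\cK$. The projection $\mathcal{D}\to\OO_P$ sends it to $1$, and the quasi-isomorphism $\mathcal{D}\to\det N_W[w-n]$ sends it to $\pm\beta$. The composite
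$$H^w(W,\omega_W)\cong\mathbb{H}^n(P,\mathcal{D}\otimes\omega_P)\to H^n(P,\omega_P)$$
is the Gysin map up to a universal sign, and the Gysin map preserves traces. Therefore $\Tr[\beta]=\pm1$.

Finally take $\mathcal{D}=\cC$. The element $\Xi-\Xi_w$ lies in $\cC\otimes\bar\cK$, and its differential is $u(\lambda\beta+\iota\tilde\beta)-\iota\Xi_w$. Also $\tilde\beta$ lies in $\det N_W\otimes\bar\cK$, because $w\geq1$. Thus $[\iota\Xi_w]=\lambda[\beta]$. By construction, $[\iota\Xi_w]$ is the image of $\sigma\Xi_w$ up to sign.
\end{proof}

\begin{nota}\label{forms}
Suppose that $F_i=\sum_lb_{il}z_l$. On $X$ we have the sections $\phi_i=dF_i$ of $\Omega_P^1\otimes L_i$. We put
\begin{gather*}
\gamma=\sum_{i=0}^rY_i\phi_i,\qquad\beta_i=\sum_{l=0}^nb_{il}\eta_l,\\
\phi'=\phi_1\cdots\phi_r,\quad\phi=\phi_0\phi',\qquad\beta'=\beta_1\cdots\beta_r,\quad\beta=\beta_0\beta'.
\end{gather*}
One-forms and the $\eta_l$ all anticommute. The derivation $\iota$ kills forms, and $\gamma$ acts by left multiplication. On $X$ we have $\iota\beta_i=0$ and $\gamma\phi'=Y_0\phi$. Finally, let
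$$\varepsilon=(-1)^{r(r+1)/2+n(n+1)/2}.$$
\end{nota}

\begin{prop}\label{criterion}
There is a sign, depending only on $n$ and $r$, for which $\tr:=\pm\tr_0$ has the following property. Let $\Xi=\sum_{q=0}^d\Xi_q$, with $\Xi_q$ a global section on $X$ of
$$\Omega_P^{c+q}\otimes\Sym^qN\otimes(\det N)^2\otimes\cK_{c+q+1}.$$
If $(\iota+\gamma)\Xi=\phi(\lambda\beta+\iota\tilde\beta)$ for some $\lambda\in k$ and some global section $\tilde\beta$, then $\tr(\sigma\Xi_d)=\varepsilon\lambda$.
\end{prop}
\begin{proof}
Put $\cC^q=\Omega_P^{c+q}|_X\otimes\Sym^qN\otimes(\det N)^2$, with differential $\gamma$. Contraction gives $\Lambda^{d-q}\cT\otimes\omega_P\cong\Omega_P^{c+q}|_X$. Up to universal signs, this identifies $\cC\otimes\omega_P$ with $\cR_d\otimes\omega_X^2$, and the augmentation becomes multiplication by $\phi$. By Lemma \ref{zigzag} we have $\tr_0(\sigma\Xi_d)=\pm\lambda$, with a sign depending only on $n$ and $r$.
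\end{proof}

From now on $\tr$ denotes this functional.

\subsection{The determinant $e_0$}

Let $P=\PP^n$. In this subsection we assume $m_0\geq2$, but we allow $m_i=1$ for $i\geq1$.

\begin{nota}\label{algebra}
Let $\cA$ be the exterior algebra over $R[Y_0,\dots,Y_r]$ on the elements $\theta_j=dX_j$ and $\eta_l$, and put $\theta=\theta_0\cdots\theta_n$. Let $\iota'$ be the odd derivation with $\iota'\theta_j=X_j$ and $\iota'\eta_l=0$. Elements killed by $\iota'$ define twisted forms on $\PP^n$ along $X$, and $\iota'\theta=\Omega$. We have $\iota'\phi_i=m_iF_i=0$, so the operators $\iota,\iota',\gamma$ anticommute and have square zero.

Put $\alpha=\sum_{j,l}a_{jl}\eta_l\theta_j$. Over the polynomial ring, $\iota$ sends both $\sum_{j,l}X_ja_{jl}\eta_l$ and $m_0\beta_0$ to $m_0F_0$. The Koszul complex of the variables is exact in positive degrees. So there is a $2$-form $\tau$ in the $\eta_l$, with coefficients of degree $m_0-2$, such that
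\begin{equation}\label{alpha}
\iota\alpha=\phi_0,\qquad\iota'\alpha=-m_0\beta_0-\iota\tau.
\end{equation}
We write $x^{[q]}$ for the $q$-th divided power of a $2$-form $x$. If $x$ is written as a sum of monomials, this is the sum of all products of $q$ distinct summands. It is defined over every ring. It satisfies $\iota(x^{[q]})=\iota(x)x^{[q-1]}$, and likewise for $\iota'$.
\end{nota}

Let $M'$ be the matrix obtained from $M$ by replacing its first row by the row $(-b_{00},\dots,-b_{0n},0,\dots,0)$.

\begin{lem}\label{dets}
We have $\alpha^{[d+2]}\phi'\beta'=(-1)^{d+r}\varepsilon\det(M)\,\theta\eta$. The coefficient of $\theta_1\cdots\theta_n\eta$ in $\alpha^{[d+1]}\phi'\beta$ is $(-1)^d\varepsilon\det(M')$.
\end{lem}
\begin{proof}
The coefficients of $\alpha^{[q]}$ are, up to a common sign, the $q\times q$ minors of $(a_{jl})$. So up to an overall sign both formulas are Laplace expansions along the bordering rows and columns, and they hold for indeterminate entries.

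To find the signs, take $\alpha=\sum_{j=0}^{d+1}\eta_j\theta_j$ and $\beta_0=\eta_0$. For $i\geq1$ take $\phi_i=\theta_{d+1+i}$ and $\beta_i=\eta_{d+1+i}$. Then $\det(M)=1$ and $\det(M')=-1$. With $\pi_j=\theta_j\eta_j$ we have
\begin{align*}
\alpha^{[d+2]}\phi'\beta'&=(-1)^{d+r(r-1)/2}\pi_0\cdots\pi_n,&\theta\eta&=(-1)^{n(n+1)/2}\pi_0\cdots\pi_n,\\
\alpha^{[d+1]}\phi'\beta&=(-1)^{d+1+r(r+1)/2}\eta_0\pi_1\cdots\pi_n,&\theta_1\cdots\theta_n\eta&=(-1)^{n(n+1)/2}\eta_0\pi_1\cdots\pi_n.
\end{align*}
These give the stated signs.
\end{proof}

\begin{theorem}\label{trace e0}
We have $\tr(e_0)=-m_0$.
\end{theorem}
\begin{proof}
Put $\Psi=\sum_{q=0}^d(-Y_0)^q\alpha^{[q+2]}\phi'\beta'$. Then
$$\iota\Psi=\sum_{q=0}^d(-Y_0)^q\alpha^{[q+1]}\phi\beta',\qquad\gamma\Psi=-\sum_{q=1}^{d+1}(-Y_0)^q\alpha^{[q+1]}\phi\beta'.$$
The term with $q=d+1$ has degree $n+2$ in the $\theta_j$, so it vanishes. Hence $(\iota+\gamma)\Psi=\alpha\phi\beta'$.

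The element $\Xi=\iota'\Psi$ is killed by $\iota'$, and its components have the degrees required in Proposition \ref{criterion}. By \eqref{alpha},
$$(\iota+\gamma)\Xi=-\iota'(\alpha\phi\beta')=(-1)^{r+1}\phi\,\big(m_0\beta+\iota(\tau\beta')\big).$$
Lemma \ref{dets} gives $\Xi_d=(-1)^r\varepsilon\,e_0\,\Omega\eta$. So Proposition \ref{criterion} says that $(-1)^r\varepsilon\tr(e_0)=(-1)^{r+1}\varepsilon m_0$.
\end{proof}

We can now determine the sign in the middle degree, for every ambient variety.

\begin{cor}\label{cup}
In the situation of Notation \ref{setup}, let $A\in\bar J^q(\omega_X)$ and $B\in\bar J^{d-q}(\omega_X)$. Then $\Tr(\omega_A\cup\omega_B)=\pm\tr(AB)$. The sign depends only on $n,r,q$, and it is $+$ if $2q=d$.
\end{cor}
\begin{proof}
The first claim follows from Lemma \ref{products}. For $d=2s$ it therefore suffices to test one example over $\mathbb{Q}$ for each $n$ and $r$. Take
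$$F_0=X_0X_1+X_2X_3+\dots+X_dX_{d+1},\qquad F_i=X_{d+1+i}\quad(1\leq i\leq r),$$
and $A=B=Y_0^s$. Here $e_0=(-1)^{s+1}Y_0^d$, so $\tr(A^2)=2(-1)^s$ by Theorem \ref{trace e0}. The variety $X$ is a split quadric, and $\omega_A$ is primitive by Proposition \ref{image}. So $\omega_A$ is a rational multiple of the difference of the classes of the two families of $s$-planes. This difference has self-intersection $2(-1)^s$. Hence $\Tr(\omega_A\cup\omega_A)$ cannot equal $-2(-1)^s$.
\end{proof}

\subsection{An integral element of trace one}

Now assume that all $m_i\geq2$ and that $X$ is not a quadric. We use Notation \ref{algebra} for the \emph{generic} forms $F_i$. That is, we replace $k$ by the polynomial ring $\mathbb{U}$ over $\mathbb{Z}$ in their coefficients, and we choose $a_{jl}$, $b_{il}$ and $\tau$ over $\mathbb{U}$.

\begin{constr}\label{construction e}
For $0\leq j\leq(d+1)/2$, define a form $\Gamma_j$ of degree $n-2j$ in $\theta_0,\dots,\theta_n$ by
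$$\Gamma_j\,\eta=(-Y_0)^{d-j}\alpha^{[d+1-2j]}\tau^{[j]}\phi'\beta.$$
Put $\Delta_j=0$ for $j>(d+1)/2$. By descending induction on $j$, choose homogeneous forms $\Delta_j$ in $\theta_0,\dots,\theta_n$ with
\begin{equation}\label{recursion}
\iota'\Delta_j=\Gamma_j-\gamma\Delta_{j+1}.
\end{equation}
Define $e$ by $\Delta_0=\varepsilon e\,\theta$.
\end{constr}

\begin{theorem}\label{trace e}
At each step, equation \eqref{recursion} has a solution over $\mathbb{U}$. For any choice of solutions, and any specialization $\mathbb{U}\to k$ for which $X$ is smooth of dimension $d$, we have $\tr(e)=1$.
\end{theorem}
\begin{proof}
Put $\mu=\sum_i(m_i-1)$. Let $\cA^+\subset\cA$ be spanned by the terms whose coefficient has degree greater than $\mu$ in the $X_j$. Let $D=\iota+\iota'+\gamma$.

\emph{Step 1: every $\iota'$-cycle in $\cA^+$ is of the form $\iota'\Delta$ with $D\Delta\in\cA^+$.} As a complex for $\iota'$, the algebra $\cA$ is a sum of copies of the Koszul complex of $X_0,\dots,X_n$ over $R$. The homology of this Koszul complex is $\operatorname{Tor}^{\mathbb{U}[X]}(R,\mathbb{U})$. The generic forms are a regular sequence, so this is an exterior algebra on generators of weights $m_0,\dots,m_r$, where $X_j$ and $\theta_j$ have weight $1$. The product of the generators indexed by a set $I$ has coefficients of degree $\sum_{i\in I}(m_i-1)\leq\mu$. So a cycle in $\cA^+$ is a boundary $\iota'\Delta$, where the coefficients of $\Delta$ have degree at least $\mu$. Each of $\iota,\iota',\gamma$ raises that degree, so $D\Delta\in\cA^+$.

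\emph{Step 2: a first solution.} By \eqref{alpha} we have $(\iota+\iota')(\alpha+\tau)=\phi_0-m_0\beta_0$. Put
$$\Theta=\sum_{q\geq0}(-Y_0)^q(\alpha+\tau)^{[q+1]}\phi'\beta.$$
The terms with $q>d$ vanish, since their degree in the $\eta_l$ exceeds $n+1$. As $\beta_0\beta=0$, the sum telescopes as in Theorem \ref{trace e0}, and we find
$$D\Theta=\phi\beta.$$
The coefficients of the $q$-th term have degree $(q+1)(m_0-2)+\sum_{i\geq1}(m_i-1)+\mu$. Since $X$ is not a quadric, $\Theta$ lies in $\cA^+$.

\emph{Step 3: correcting it.} Define the \emph{excess} of a monomial to be its degree in the $\eta_l$ minus its degree in the $\theta_j$. The operator $\iota'$ raises the excess by one, while $\iota$ and $\gamma$ lower it by one. Write $\Theta=\sum_j\Theta^{(j)}$, where $\Theta^{(j)}$ collects the terms containing $\tau^{[j]}$. It has excess $2j+1$, it vanishes for $j>(d+1)/2$, and its part divisible by $\eta$ is $\Gamma_j\eta$.

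We now remove the $\Theta^{(j)}$ with $j\geq1$, in descending order. Suppose that $\Theta$ has no part of excess greater than $2j+1$. Since $\phi\beta$ has excess zero, we get $\iota'\Theta^{(j)}=0$. By Step 1 we can write $\Theta^{(j)}=\iota'\Delta$, and we replace $\Theta$ by $\Theta-D\Delta$. This removes $\Theta^{(j)}$ and subtracts $(\iota+\gamma)\Delta$ from $\Theta^{(j-1)}$. We still have $\Theta\in\cA^+$ and $D\Theta=\phi\beta$.

Let $\Delta_j\eta$ be the part of $\Delta$ divisible by $\eta$. No term of $\iota\Delta$ is divisible by $\eta$, so the conditions on the successive $\Delta_j$ are exactly \eqref{recursion}. Since $\iota'$ preserves the degree in the $\eta_l$, any solution of \eqref{recursion} can be used.

We end with an element $\Xi\in\cA^+$ of excess one with $D\Xi=\phi\beta$. This means that
$$\iota'\Xi=0,\qquad(\iota+\gamma)\Xi=\phi\beta.$$
We can keep all elements homogeneous for two gradings. The first is the weight, in which $X_j,\theta_j,\eta_j$ count $1$ and $Y_i$ counts $-m_i$; it is preserved by $D$. The second is the exterior degree minus twice the degree in the $Y_i$; it is lowered by one by $D$. On $\Theta$ these gradings take the values $2\sum_im_i$ and $2c+1$. So the part $\Xi_q$ of degree $q$ in the $Y_i$ is as in Proposition \ref{criterion}.

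In particular $\Xi_d=(\Gamma_0-\gamma\Delta_1)\eta$. By Step 1, equation \eqref{recursion} is solvable for $j=0$ as well, and $\Xi_d=\varepsilon e\,\Omega\eta$. Specializing to $k$ and applying Proposition \ref{criterion} gives $\tr(e)=1$.
\end{proof}

\begin{rem}
If $m_0\geq3$, one can arrange that $\tau=0$. Then no recursion is needed, and Lemma \ref{dets} gives $X_0e=Y_0^d\det(M')$ in $R[Y_0,\dots,Y_r]$.

By linearity it suffices to arrange this for a monomial $F_0$. If $X_l^2$ divides $F_0$, take $\beta_0=(F_0/X_l)\eta_l$ and $\alpha=\eta_l\,dF_0/X_l$. Otherwise, after renumbering, $F_0=X_0X_1X_2G$ with $G$ free of $X_0$. Take $\beta_0=X_1X_2G\eta_0$ and
$$\alpha=\eta_0\,d(X_1X_2G)+G\,(X_2\eta_1\theta_0+X_1\eta_0\theta_2-X_0\eta_1\theta_2).$$
In both cases $\iota\alpha=dF_0$ and $\iota'\alpha=-m_0\beta_0$.
\end{rem}

\begin{rem}\label{quadrics}
For a smooth quadric of even dimension, the matrix $(a_{jl})$ is invertible in every characteristic. So $e_0$ generates $J^\rho$, and Theorem \ref{trace e0} determines $\tr$. In characteristic $2$ it gives $\tr=0$, so there is no element of trace one.
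\end{rem}

\subsection{Comparison with Viergever's generator}

Assume the hypotheses of \cite[Theorem 5.9]{V}, and put $\bar F_j=\partial F/\partial X_j$. Then $W=V(F_1,\dots,F_r)$ is smooth, and $F_1,\dots,F_r,\bar F_0,\dots,\bar F_n$ have no common zero on $\PP^r\times\PP^n$. Let $\Omega_Y$ be the analogue of $\Omega$ on $\PP^r$. For $G\in J^\rho$, let $\operatorname{Res}(G)$ be the trace of the \v{C}ech class
$$\frac{Y_0G\;\Omega_Y\wedge\Omega}{F_1\cdots F_r\,\bar F_0\cdots\bar F_n}.$$
By \cite[Lemma 5.7, Theorem 5.9 and Definition 5.10]{V}, her generator $e_F$, when it is defined, is the element of $J^\rho$ with $\operatorname{Res}(e_F)=1$.

\begin{prop}\label{comparison}
We have $\operatorname{Res}(e_0)=\pm1$, with a sign depending only on $n$ and $r$, whether or not $\binom{n+r}{r}$ is invertible. In particular $e_F=\pm e_0$.
\end{prop}
\begin{proof}
Up to sign, the class above is the Gysin image of a class on $\PP^r\times W$. This is the image of $Y_0G$ under the connecting map of the exact Koszul complex of $\bar F_0,\dots,\bar F_n$. Push this complex, twisted by the canonical bundle, forward to $W$. By the standard construction of the Eagon--Northcott complexes \cite[Appendix B.2]{Laz}, the result is a resolution $\cC\otimes\omega_{\PP^n}$ of $\omega_W$. Here $\cC^q$, for $0\leq q\leq d+1$, consists of the suitably twisted forms of degree $c+q$ in the $\theta_j$ and degree $q$ in the $Y_i$. Its augmentation is $\phi$ and its differential is $\gamma$. Thus $\pm\operatorname{Res}(G)$ is the trace of the class of $Y_0G\theta$ in $H^{d+1}(W,\omega_W)$.

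On $W$, put $\Xi=\sum_{q=0}^{d+1}(-Y_0)^q\alpha^{[q+1]}\phi'\beta'$. Telescoping gives $(\iota+\gamma)\Xi=\phi\beta'$, and Lemma \ref{dets} gives $\Xi_{d+1}=\pm Y_0e_0\,\theta\eta$. The claim now follows from Lemma \ref{zigzag}.
\end{proof}

\subsection{Other ambient varieties}

We return to Notations \ref{setup} and \ref{z}. Suppose that there are global sections $g_l$ and $b_{il}$ with
\begin{equation}\label{division}
F_0=\sum_lg_lz_l^2,\qquad F_i=\sum_lb_{il}z_l\quad(1\leq i\leq r).
\end{equation}
In local coordinates $x_1,\dots,x_n$ on $P$, and local trivializations of the line bundles, put
\begin{equation}\label{general e}
e=Y_0^d\det\begin{pmatrix}(-g_lz_l)_l&0\\ \big(z_l\frac{\partial g_l}{\partial x_j}+2g_l\frac{\partial z_l}{\partial x_j}\big)_{j,l}&\big(\frac{\partial F_i}{\partial x_j}\big)_{j,i}\\ (-b_{il})_{i,l}&0\end{pmatrix}dx_1\cdots dx_n\otimes\sigma.
\end{equation}
Here $0\leq l\leq n$, $1\leq j\leq n$ and $1\leq i\leq r$.

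\begin{theorem}\label{ambient}
\begin{enumerate}
\item Whenever \eqref{division} holds, formula \eqref{general e} defines a global section of $\Sym^dN\otimes\omega_X^2$, and $\tr(e)=1$.
\item There is an ample line bundle $L$, depending only on $P$ and the $z_l$, with the following property. If all $L_i\otimes L^{-1}$ are nef, then \eqref{bott} holds, sections as in \eqref{division} exist, and $\tr:\bar J^\rho\to k$ is an isomorphism.
\end{enumerate}
\end{theorem}
\begin{proof}
(1) Take $b_{0l}=g_lz_l$. Locally put $\alpha=\sum_l\eta_l(z_l\,dg_l+2g_l\,dz_l)$, so that $\iota\alpha=\phi_0$. A change of trivialization changes $\alpha$, as an $L_0$-valued form, by $\beta_0$ times a one-form. Hence
$$\Xi=\sum_{q=0}^d(-Y_0)^q\alpha^{[q+1]}\phi'\beta$$
is globally defined on $X$. We have $\alpha^{[d+1]}\phi=0$, because it is a form of degree $n+1$. So telescoping gives $(\iota+\gamma)\Xi=\phi\beta$. The second formula of Lemma \ref{dets}, with $\theta_j=dx_j$, gives $\sigma\Xi_d=\varepsilon e$. Now apply Proposition \ref{criterion}.

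(2) Fujita's vanishing theorem \cite{Fu} says that for a coherent sheaf $\mathcal{F}$ on $P$, every sufficiently large power $L$ of $Z$ satisfies $H^a(P,\mathcal{F}\otimes L\otimes L')=0$ for all $a>0$ and all nef $L'$. Apply it to the sheaves $\Omega_P^j$ and $\Omega_P^j\otimes\omega_P$, and to the kernels of the surjections
$$(z_l):(Z^{-1})^{n+1}\to\OO_P,\qquad(z_l^2):(Z^{-2})^{n+1}\to\OO_P.$$
This gives \eqref{bott} and \eqref{division}. Moreover, each term of $\cR_d\otimes\omega_X^2$ has a left Koszul resolution by sums of sheaves $\Omega_P^j\otimes\omega_P\otimes L''$, with $L''$ a nonempty product of the $L_i$. So these terms have no higher cohomology, and $\delta_d:\bar J^\rho\to H^d(X,\omega_X)\cong k$ is an isomorphism.
\end{proof}

\section{The formula for the quadratic Euler characteristic}\label{sec chi}

In the situation of Notation \ref{setup}, let $d=2s$. Consider the forms
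\begin{align*}
Q_J(A,B)&=\tr(AB)&&\text{on }\bar J^s(\omega_X),\\
Q_P(x,y)&=\Tr_P\big(x\cup y\cup c_1(L_0)\cup\dots\cup c_1(L_r)\big)&&\text{on }H^s(P,\Omega_P^s).
\end{align*}

\begin{theorem}\label{chi}
Assume \eqref{bott}. Then $\chi(X/k)=C\cdot H+[Q_J]+[Q_P]$, where
$$2C=\deg c_d(T_X)-\operatorname{rank}[Q_J]-\operatorname{rank}[Q_P].$$
\end{theorem}
\begin{proof}
Let $U=i^*H^s(P,\Omega_P^s)\subset H^s(X,\Omega_X^s)$. The projection formula gives $[U]=[Q_P]$. By Proposition \ref{image} and Corollary \ref{cup}, the map $A\mapsto\omega_A$ is a surjection onto $U^\perp$ which pulls the trace form back to $Q_J$. So $[U^\perp]=[Q_J]$. Now use Lemma \ref{linalg} and Theorem \ref{GB}.
\end{proof}

Together with Theorem \ref{ambient}, this proves Theorem \ref{C}.

\begin{cor}\label{chi Pn}
Theorem \ref{B} holds.
\end{cor}
\begin{proof}
For $P=\PP^n$, condition \eqref{bott} holds, and $\bar J^s(\omega_X)=J^{s,\kappa}$ by Example \ref{Pn}. The form $Q_P$ has the $1\times1$ Gram matrix $(m_0\cdots m_r)$.
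\end{proof}

\section{Example: any number of generalized Fermat hypersurfaces}\label{sec fermat}

\begin{nota}
Let $m\geq2$ be invertible in $k$, and let $F_i=\sum_jf_{ij}X_j^m$ for $0\leq i\leq r$. Assume that all maximal minors of $f=(f_{ij})$ are nonzero, so that $X$ is smooth. Let $d=2s\geq2$. Write $U\subset k^{n+1}$ for the kernel of $f$ and $V\subset k^{n+1}$ for its row space.

Let $S\subset\{0,\dots,n\}$ have $d+2$ elements, and let $t_0<t_1$ be the two smallest. Up to scalars, there are unique nonzero vectors
\begin{itemize}
\item $p^S\in U$, vanishing exactly at the indices in $S\setminus\{t_0,t_1\}$;
\item $q^S\in V$, vanishing exactly at the indices outside $S$.
\end{itemize}
We take $q^S_j$ to be the determinant formed by the $r$ columns of $f$ outside $S$, followed by column $j$. Let $\mathcal{E}(S)$ be the set of subsets of $\{j\notin S:j>t_1\}$ of even cardinality, including the empty set.
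\end{nota}

\begin{theorem}\label{fermat}
If $m$ is odd, then $\chi(X/k)=C\cdot H+\langle m^{r+1}\rangle$. If $m$ is even, then
$$\chi(X/k)=C\cdot H+\langle m^{r+1}\rangle+\sum_{\#S=d+2}\ \sum_{K\in\mathcal{E}(S)}\Big\langle-m^{r+1}\prod_{j\in S}q^S_j\prod_{j\in K}p^S_j\Big\rangle.$$
In each case $C\in\mathbb{Z}$ is such that the rank is $\deg c_d(T_X)$.
\end{theorem}

\subsection{The trace}

Put $u_j=X_j^m$ and $v_j=\sum_if_{ij}Y_i$. We regard these as the coordinate functions on $U$ and on $V$. The ring $J$ is the quotient of $R[Y_0,\dots,Y_r]$ by the elements $v_jX_j^{m-1}$. Write $\Pi=\prod_jX_j^{m-2}$ and $u_K=\prod_{j\in K}u_j$.

\begin{lem}\label{fermat trace}
Let $\#S=d+2$, let $S^c$ be the complement of $S$, and let $g$ be a form of degree $d$ on $V$. Then
$$\tr(\Pi\,u_{S^c}\,g)=-\frac{g(q^S)}{m^n\prod_{j\in S}q^S_j}.$$
\end{lem}
\begin{proof}
Neither side changes if we transform the $F_i$ by an element of $\mathrm{SL}_{r+1}(k)$, and the $Y_i$ by its inverse transpose. So we may assume that $f_{0j}=0$ for $j\in S^c$, and that $\det(f_{ij})_{i\geq1,j\in S^c}=1$. Then $q^S=\pm(f_{0j})_j$.

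Take $(a_{jl})$ diagonal with entries $mf_{0j}X_j^{m-2}$, and take $b_{il}=f_{il}X_l^{m-1}$. The rows and columns of $(a_{jl})$ indexed by $S^c$ vanish, so
$$e_0=m^{n+1}\,\Pi\,u_{S^c}\,Y_0^d\prod_{j\in S}f_{0j}.$$
In $J$, the element $u_{S^c}$ kills $v_j$ for $j\in S^c$, and hence it kills $Y_1,\dots,Y_r$. Thus $u_{S^c}g=g(q^S)u_{S^c}Y_0^d$. Now apply Theorem \ref{trace e0}.
\end{proof}

\subsection{Proof of Theorem \ref{fermat}}

\begin{proof}
By Theorem \ref{B}, we have to find $[Q_J]$ modulo $\mathbb{Z}\cdot H$.

\emph{Step 1: decomposing the form.} Grade $J$ by the exponents of the $X_j$ modulo $m$. The line $J^\rho=k\cdot e_0$ has degree $(-2,\dots,-2)$. So the pieces of degrees $\nu$ and $\nu'$ are orthogonal unless $\nu+\nu'=(-2,\dots,-2)$. Pairs with $\nu\neq\nu'$ contribute hyperbolic forms. Each remaining piece $J_T$ of $J^{s,\kappa}$ is indexed by a subset $T\subset\{0,\dots,n\}$, which is empty if $m$ is odd. It consists of the elements $\Pi_T\,g(u,v)$, where
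$$\Pi_T=\prod_{j\in T}X_j^{m/2-1}\prod_{j\notin T}X_j^{m-1}.$$
Comparing degrees, $g$ is a form on $U\times V$ of bidegree $(s',s)$, with $s'=\#T/2-s-1$. So $J_T=0$ unless $\#T$ is even and at least $d+2$. This settles the case of odd $m$.

\emph{Step 2: a diagonal form.} Fix such a $T$. Let $t_0<t_1$ be its two smallest elements, and put $T^\circ=T\setminus\{t_0,t_1\}$. This set has $2s+2s'$ elements. For $I\subset T^\circ$ with $\#I=2s$, put
$$S=I\cup\{t_0,t_1\},\qquad K=T^\circ\setminus I,\qquad x_I=(p^S,q^S)\in U\times V.$$
For a second subset $I'$, with associated set $S'$, we have $u_K(p^{S'})\neq0$ if and only if $I'=I$. Since $\dim U=2s+1$, counting shows that the $u_K$ are a basis of the forms of degree $2s'$ on $U$. So every form $G$ of bidegree $(2s',2s)$ satisfies
$$G=\sum_I\frac{G(p^S,v)}{u_K(p^S)}\,u_K.$$
We have $\Pi_T^2u_K=\Pi\,u_{S^c}$. Lemma \ref{fermat trace} therefore gives
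$$\tr(\Pi_T^2G)=\sum_Iw_I\,G(x_I),\qquad w_I^{-1}=-m^n\prod_{j\in S}q^S_j\prod_{j\in K}p^S_j.$$
Let $W$ be the space of functions on the points $x_I$, with the diagonal form $\sum_I\langle w_I\rangle$. Let $W_0\subset W$ be the image of the forms of bidegree $(s',s)$. We have shown that $[Q_J|_{J_T}]=[W_0]$.

\emph{Step 3: $W_0$ contains its orthogonal complement.} The form $h=u_{t_0}v_{t_0}$ is zero in $J$, and it is nonzero at every $x_I$. Let $W_{-1}\subset W_0$ be the image of the multiples of $h$. Then $W_{-1}\subset W_0^\perp$.

Split $T^\circ$ into two sets $T_1,T_2$ of the same size. Put $\ell(I)=\#(I\cap T_1)-s$ and
$$g_I=\prod_{j\in I\cap T_1}v_j\prod_{j\in T_2\setminus I}u_j.$$
This form has bidegree $(s'+\ell(I),s+\ell(I))$. We have $g_I(x_{I'})\neq0$ if and only if $I\cap T_1\subset I'$ and $I'\cap T_2\subset I$. This holds for $I'=I$, and otherwise it forces $\ell(I')>\ell(I)$.

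So the forms $h^{-\ell(I)}g_I$ with $\ell(I)\leq0$ give linearly independent elements of $W_0$. Those with $\ell(I)<0$ lie in $W_{-1}$. Exchanging $T_1$ and $T_2$ shows that there are as many $I$ with $\ell(I)<0$ as with $\ell(I)>0$. Hence $\dim W_0+\dim W_{-1}\geq\dim W$, and so $W_0^\perp=W_{-1}\subset W_0$.

By Lemma \ref{linalg}, we get $[Q_J|_{J_T}]\equiv\sum_I\langle w_I\rangle$ modulo $\mathbb{Z}\cdot H$. The pairs $(T,I)$ correspond bijectively to the pairs $(S,K)$ with $K\in\mathcal{E}(S)$, through $T=S\cup K$. Since $n\equiv r+1$ modulo $2$, summing over $T$ gives the formula.
\end{proof}

\subsection{One and two equations}

Let $m$ be even. For $r=0$, Theorem \ref{fermat} gives $C\cdot H+\langle m\rangle+\langle-m\prod_jf_{0j}\rangle$, which is Levine's formula \cite{L}. For $F_0=\sum_ja_jX_j^m$ and $F_1=\sum_jb_jX_j^m$ it gives
$$\chi(X/k)=C\cdot H+\langle1\rangle+\sum_{i=0}^n\Big\langle-\prod_{j\neq i}(a_ib_j-a_jb_i)\Big\rangle.$$
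This agrees with the computation for $\mathcal{X}=V(F)$ in \cite[Proposition 6.2]{V}, combined with the relation $\langle-1\rangle\chi(X/k)=\chi(\mathcal{X}/k)-\chi(\PP^n/k)$ used there. The resulting minus sign is missing from the statement of Corollary 6.3 in the arXiv version of \cite{V}.

The sign can be checked over $\mathbb{R}$. Take $n=4$ and $m=2$, and let the $(a_j,b_j)$ be the vertices of a regular pentagon centered at the origin. All five products are positive, so our formula has signature $1-5=-4$. The surface $X(\mathbb{R})$ is glued from $16$ pentagons, one for each sign pattern of the coordinates, and four of them meet at each vertex. Its Euler characteristic is $16-40+20=-4$.

\end{document}
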